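\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Com}{\operatorname{Com}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Commutants in lattice vertex operator algebras\\[3pt]
and Hilbert's fourteenth problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
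The finite generation problem for commutants (cosets) is answered in the
negative for simple vertex operator subalgebras of rational,
$C_2$-cofinite vertex operator algebras. It is proved that the lattice
vertex operator algebras of $A_1^{12}$, of $E_8\oplus E_8$, and of every
Niemeier lattice with roots contain a Heisenberg subalgebra of rank three
whose commutant is neither finitely generated nor simple. The same
algebra is the commutant of a simple Virasoro subalgebra. Furthermore, a
commutant in the lattice vertex operator algebra of $A_1^{n+r}$ is
attached to each $r$-dimensional subspace of $\C^n$, and it is shown to be
finitely generated, or strongly finitely generated, exactly when the
corresponding invariant ring of Nagata is finitely generated.
\end{abstract}

\section{Introduction}

In classical invariant theory, Hilbert's theorem states that a reductive
group acting on a finitely generated commutative algebra has a finitely
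generated ring of invariants. Nagata \cite{nagata} showed that this can
fail for other groups. In his examples a subspace $\fn$ of $\C^n$ acts on
$\C[x_1,y_1,\dots,x_n,y_n]$ by
$$x_i\mapsto x_i,\qquad y_i\mapsto y_i+c_ix_i
\qquad\mbox{for }(c_1,\dots,c_n)\in\fn.$$
Denote the ring of invariants by $R(\fn)$. By the work of Mukai
\cite{mukai1}, \cite{mukai2} and of Castravet and Tevelev \cite{ct}, one
knows exactly when $R(\fn)$ is finitely generated for a very general
$\fn$. It is not so when $n=9$ and $\dim\fn=3$.

For vertex operator algebras, a basic way of forming invariants is the
commutant, or coset, construction (\cite{gko}, \cite{fz}). It assigns to
a subalgebra $U$ of $V$ the subalgebra
$$\Com(U,V)=\{v\in V\;|\;u_mv=0\ \mbox{ for }u\in U,\ m\ge 0\}.$$
The analogue of Hilbert's fourteenth problem asks whether $\Com(U,V)$ is
finitely generated, or strongly finitely generated, when $U$ and $V$ are
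(see \cite{ll-howe}, \cite{cl}). Strong finite generation is a standing
hypothesis in much of the theory, as in the recent results of
\cite{dgrz} and \cite{liu} on rationality and $C_2$-cofiniteness. The
main case of the problem is that in which $U$ and $V$ are simple vertex
operator algebras of CFT type, each with its own conformal vector.

There are many positive results in this case. Parafermion algebras, the
commutants of the standard Heisenberg subalgebras of integrable affine
vertex operator algebras, are finitely generated by \cite{dlwy} and
\cite{dw}. Linshaw proved Hilbert theorems for reductive groups acting
on free field algebras (see \cite{linshaw}). Creutzig and Linshaw
\cite{cl} deduced strong finite generation at generic level for large
families of affine cosets, by comparing each family with an orbifold.
Heisenberg commutants in simple vertex operator algebras were shown in
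\cite{cklr} to be simple, under the assumption that the Heisenberg
algebra acts semisimply. To our knowledge the problem has remained open
even for Heisenberg subalgebras of lattice vertex operator algebras.

In this paper we show that the answer is negative, and already for such
subalgebras. Let $V$ be a simple vertex operator algebra whose weight one
Lie algebra contains $\fsl_2^{\oplus n}\oplus\fa$, where $\fa$ is a
nondegenerate toral subalgebra with orthonormal basis $a^1,\dots,a^r$.
Regard $\fn$ as a subspace of the span of the $n$ positive root vectors,
with basis $e^1,\dots,e^r$. The currents
$$J^i=a^i+e^i\qquad(1\le i\le r)$$
generate a Heisenberg vertex operator algebra $U$ of rank $r$. We prove
that $\Com(U,V)$ is not simple, and that it can be finitely generated
only if $R(\fn)$ is (Theorem \ref{tmain}). With $n=9$ and $r=3$ this
gives counterexamples in lattice vertex operator algebras, holomorphic
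ones among them, and in integrable affine vertex operator algebras of
every positive level.

For the lattice $A_1^{n+r}$ we prove the converse as well, in a strong
form: if $R(\fn)$ is finitely generated, then the commutant is strongly
finitely generated (Theorem \ref{tcriterion}). Thus for a very general
$\fn$ with $r\le n-3$, the commutant is finitely generated if and only if
$$\frac1r+\frac1{n-r}>\frac12.$$

The proofs compare the commutant with the invariants of the unipotent
group $\exp\fn$. As in \cite{cl}, the commutant is treated as a
deformation of an orbifold. The comparison is made by an exponential
operator of the kind used by Lepowsky and Wilson \cite{lw} to pass to
vacuum spaces. For a Heisenberg subalgebra of twice the rank the
comparison is an isomorphism. To prove this we use Li's method
\cite{li-smash} of exponentiating zero modes in a tensor product with a
differential algebra. The passage from the orbifold to $R(\fn)$ uses
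matrix coefficients, as in quantum Galois theory \cite{dm}, together with
the classical transfer principle (see \cite{grosshans}).

Our commutants are not simple and our subalgebras $U$ are not rational.
We therefore make no claim about commutants which are assumed to be
simple, or about commutants of rational subalgebras.

The sections are arranged as follows. Section 2 relates Heisenberg
commutants to invariant subalgebras, and Section 3 relates invariant
subalgebras to the rings $R(\fn)$. The counterexamples are given in
Section 4, and the criterion for finite generation in Section 5.

\section{Heisenberg commutants and invariant subalgebras}

In this section we determine the commutant of a Heisenberg subalgebra
whose generators have been perturbed by commuting nilpotent currents.

We work over $\C$ and follow \cite{flm} and \cite{ll}. We write
$Y(u,z)=\sum_{m\in\Z}u_mz^{-m-1}$, $\D u=u_{-2}\one$, and
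$\N=\{0,1,2,\dots\}$. A vertex operator algebra $V$ is of {\em CFT type}
if $V=\bigoplus_{k\in\N}V_k$ and $V_0=\C\one$. In this case we write
$a(m)=a_m$ for $a\in V_1$. The space $V_1$ is a Lie algebra with
$[a,b]=a(0)b$, it has an invariant symmetric form given by
$a(1)b=\langle a,b\rangle\one$, and
\begin{equation}\label{ecomm}
[a(k),b(m)]=[a,b](k+m)+k\langle a,b\rangle\delta_{k+m,0}.
\end{equation}
An abelian subalgebra of $V_1$ of dimension $r$ on which the form is
nondegenerate generates a copy of the simple Heisenberg vertex operator
algebra $M_r$ of rank $r$. A vector lies in its commutant if and only if
it is annihilated by the nonnegative modes of the generators.

We call $V$ {\em finitely generated} if some finite subset is contained
in no proper vertex subalgebra. We call $V$ {\em strongly finitely
generated} if there is a finite set of homogeneous vectors such that the
monomials $u^1_{-m_1}\cdots u^k_{-m_k}\one$, with $u^j$ in this set and
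$m_j\ge1$, span $V$. The second property implies the first.

\begin{rem}\label{rfz}
Let $V$ be of CFT type and let $U$ be a subalgebra with its own conformal
vector $\omega'\in V_2$, such that $L(1)\omega'=0$. Then $\Com(U,V)$ is
the kernel of $\omega'_0$, and it is a vertex operator algebra of CFT
type with conformal vector $\omega-\omega'$ (\cite{fz};
\cite[Section 3.11]{ll}). In particular it is also the commutant of the
Virasoro subalgebra generated by $\omega'$. If $L(1)V_1=0$, this applies
to every Heisenberg subalgebra generated by a subspace of $V_1$ as above.
\end{rem}

For the rest of this section, $A$ is a vertex operator algebra of CFT
type and $\fn$ is a subspace of $A_1$, with basis $e^1,\dots,e^r$, such
that
\begin{equation}\label{enull}
[\fn,\fn]=0,\qquad \langle\fn,\fn\rangle=0,\qquad
e(0)\mbox{ is locally nilpotent for }e\in\fn.
\end{equation}
By (\ref{ecomm}), all the operators $e(m)$ with $e\in\fn$ and $m\in\Z$
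commute. Set
$$A^{\fn}=\{u\in A\;|\;e(0)u=0\ \mbox{ for }e\in\fn\}.$$
As zero modes are derivations, $A^{\fn}$ is a graded vertex subalgebra.
It contains $\fn$.

Let $a^1,\dots,a^r$ be orthonormal generators of $M_r$. The vectors
$$J^i=e^i\otimes\one+\one\otimes a^i\in A\otimes M_r$$
are orthonormal and span an abelian Lie algebra, so they generate a
subalgebra $U\cong M_r$. Set $C=\Com(U,A\otimes M_r)$ and
\begin{equation}\label{eE}
\mathcal{E}=\exp\Bigl(-\sum_{i=1}^{r}\sum_{m\ge1}\frac1m\,
e^i(m)\otimes a^i(-m)\Bigr).
\end{equation}
The exponent preserves the total weight and lowers the weight of the
first factor. Hence $\mathcal{E}$ is a well defined, invertible, weight
preserving operator on $A\otimes M_r$. For $u\in A$ set
$\hat u=\mathcal{E}(u\otimes\one)$. Let $\pi:A\otimes M_r\to A$ be the
linear map induced by the projection of $M_r$ onto its weight zero space
$\C\one$.

\begin{lem}\label{lvacuum}
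We have $C=\{\hat u\;|\;u\in A^{\fn}\}\subset A^{\fn}\otimes M_r$, and
$\pi(\hat u)=u$. Thus $\pi$ restricts to a weight preserving linear
isomorphism from $C$ onto $A^{\fn}$.
\end{lem}

\begin{proof}
Let $m\ge1$. The commutator of $1\otimes a^i(m)$ with the exponent in
(\ref{eE}) is $-e^i(m)\otimes1$, which commutes with the exponent.
Therefore
$$J^i(m)\,\mathcal{E}=\mathcal{E}\,(1\otimes a^i(m)).$$
Since $a^i(0)=0$ on $M_r$, we have $J^i(0)=e^i(0)\otimes1$, and this
commutes with $\mathcal{E}$. So $\mathcal{E}w$ lies in $C$ if and only if
$w$ is annihilated by all $1\otimes a^i(m)$ with $m\ge1$ and by all
$e^i(0)\otimes1$. This means that $w\in A^{\fn}\otimes\one$. The
inclusion $C\subset A^{\fn}\otimes M_r$ follows from the formula for
$J^i(0)$, and $\pi(\hat u)=u$ is clear from (\ref{eE}).
\end{proof}

The map $\pi$ need not respect the vertex operations, but it does allow
us to transfer finiteness properties.

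\begin{prop}\label{pdescend}
If $C$ is finitely generated, then so is $A^{\fn}$.
\end{prop}

\begin{proof}
Write each of finitely many generators of $C$ as a finite sum
$\sum u\otimes p$ with $u\in A^{\fn}$ and $p\in M_r$. Let $B$ be the
subalgebra of $A^{\fn}$ generated by the finitely many vectors $u$ which
occur. The subalgebra $B\otimes M_r$ contains the generators of $C$, so
it contains $C$. By Lemma \ref{lvacuum}, $A^{\fn}=\pi(C)\subset B$.
\end{proof}

\begin{prop}\label{pascend}
Suppose that there is $t\in A_1$ such that $t(0)$ is semisimple with
rational eigenvalues and $[t,e]=e$ for all $e\in\fn$.

a) If $A^{\fn}$ is strongly finitely generated, then so is $C$.

b) If $\fn\ne0$ and the eigenvalues of $t(0)$ on $A^{\fn}$ are
nonnegative, then $C$ is not simple.
\end{prop}

\begin{proof}
We refer to the eigenvalues of $t(0)$ on $A$, and of $t(0)\otimes1$ on
$A\otimes M_r$, as degrees. Degrees add under all products $u_mv$ and are
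preserved by $\pi$. Each $e^i(m)$ raises the degree by one. It follows
that $A^{\fn}$ is graded by degree, and that for $u$ of degree $d$ the
vector $\hat u-u\otimes\one$ is a sum of vectors of degree greater
than $d$.

a) Choose finitely many strong generators of $A^{\fn}$, homogeneous for
both weight and degree. If $u^1,\dots,u^k$ are among them and the sum of
their degrees is $d$, then
$$\pi\bigl(\hat u^1_{-m_1}\cdots\hat u^k_{-m_k}\one\bigr)
=u^1_{-m_1}\cdots u^k_{-m_k}\one+w,$$
where $w\in A^{\fn}$ has the same weight and is a sum of vectors of
degree greater than $d$. Only finitely many degrees occur in each weight.
By descending induction on the degree, the vectors on the left span
$A^{\fn}$. Since $\pi$ is injective on $C$, the vectors $\hat u^j$
strongly generate $C$.

b) The sum $I$ of the subspaces of $A^{\fn}$ of positive degree is an
ideal of $A^{\fn}$. Hence $C\cap(I\otimes M_r)$ is an ideal of $C$. It
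contains $\hat e=e\otimes\one$ for $e\in\fn$, and it does not contain the
vacuum vector.
\end{proof}

By doubling the rank we can realize $A^{\fn}$ itself as a commutant. Let
$p^1,\dots,p^r,q^1,\dots,q^r$ be generators of $M_{2r}$ with
$\langle p^i,q^j\rangle=\delta_{ij}$ and
$\langle p^i,p^j\rangle=\langle q^i,q^j\rangle=0$.

\begin{prop}\label{pdouble}
The vectors $e^i\otimes\one+\one\otimes p^i$ and $\one\otimes q^i$
generate a subalgebra $U'\cong M_{2r}$ of $A\otimes M_{2r}$, and
$\Com(U',A\otimes M_{2r})\cong A^{\fn}$ as vertex algebras.
\end{prop}

\begin{proof}
By (\ref{enull}) these vectors span an abelian Lie algebra and have the
same Gram matrix as the $p^i$ and $q^i$. Define $\mathcal{E}'$ by
(\ref{eE}) with $q^i$ in place of $a^i$. For $m\ge1$ the operator
$1\otimes q^i(m)$ commutes with $\mathcal{E}'$, and
$$(e^i(m)\otimes1+1\otimes p^i(m))\,\mathcal{E}'
=\mathcal{E}'\,(1\otimes p^i(m)).$$
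As in Lemma \ref{lvacuum}, the commutant is
$\mathcal{E}'(A^{\fn}\otimes\one)$. It remains to show that
$u\mapsto\mathcal{E}'(u\otimes\one)$ is a homomorphism on $A^{\fn}$.

We argue as in \cite[Section 2]{li-smash}. Let $P$ be the algebra of
differential polynomials in $\varphi^1,\dots,\varphi^r$, viewed as a
commutative vertex algebra with $Y(f,z)g=(e^{z\partial}f)g$. We identify
the subalgebra of $M_{2r}$ generated by the $q^i$ with the subalgebra of
$P$ generated by the $\partial\varphi^i$, so that $q^i(-m)$ is
multiplication by $\partial^m\varphi^i/(m-1)!$. The zero mode
$$\delta=\sum_{i=1}^r(e^i\otimes\varphi^i)_0
=\sum_{i=1}^r\Bigl(e^i(0)\otimes\varphi^i
+\sum_{m\ge1}\frac1m\,e^i(m)\otimes q^i(-m)\Bigr)$$
is a derivation of $A\otimes P$. Its terms commute, and it is locally
nilpotent by (\ref{enull}). Thus $\exp(-\delta)$ is an automorphism. It
preserves $A^{\fn}\otimes P$, on which the terms $e^i(0)\otimes\varphi^i$
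vanish. So it agrees with $\mathcal{E}'$ on $A^{\fn}\otimes\one$.
\end{proof}

\section{Matrix coefficients and the ring $R(\fn)$}

In this section we show that finite generation of an invariant
subalgebra forces finite generation of Nagata's ring.

Fix $n\ge1$. Let $H=SL_2(\C)^n$, with center $Z\cong(\Z/2\Z)^n$ and Lie
algebra $\fs$. Let $E_i,H_i,F_i$ be the standard basis of the $i$-th
summand of $\fs$. The group $H$ acts on
$$S=\C[x_1,y_1,\dots,x_n,y_n],$$
with $E_i$ acting as $x_i\,\partial/\partial y_i$. For $m\in\N^n$ let
$S_m$ be the space of polynomials which are homogeneous of degree $m_i$
in $x_i,y_i$ for each $i$. These spaces form a complete list of the
irreducible representations of $H$. The center acts trivially exactly on
the spaces $S_{2m}$, which we call the {\em even} representations.

Identify $\C^n$ with the span of $E_1,\dots,E_n$. For a subspace $\fn$ of
$\C^n$ let $N=\exp\fn\subset H$, and set
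$$R(\fn)=S^N,\qquad R(\fn)_m=R(\fn)\cap S_m.$$
Then $R(\fn)=\bigoplus_mR(\fn)_m$ and $R(\fn)^Z=\bigoplus_mR(\fn)_{2m}$.

We shall use the following known result. Here {\em very general} means
outside a countable union of proper closed subsets of the Grassmannian.

\begin{thm}\label{tmukai}
Let $1\le r\le n-3$ and let $\fn$ be a very general $r$-dimensional
subspace of $\C^n$. Then $R(\fn)$ is finitely generated if and only if
$1/r+1/(n-r)>1/2$.
\end{thm}

The necessity of the inequality is due to Mukai (\cite{mukai1},
\cite{mukai2}), extending \cite{nagata}. For the sufficiency see
\cite{ct}. When $r=1$, the ring $R(\fn)$ is finitely generated for every
$\fn$ by Weitzenb\"ock's theorem (see \cite{grosshans}).

\begin{lem}\label{leven}
The ring $R(\fn)$ is finitely generated if and only if $R(\fn)^Z$ is.
\end{lem}

\begin{proof}
One direction is the finiteness theorem for invariants of a finite
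group. Conversely, suppose that $R(\fn)^Z$ is finitely generated, and
write $R(\fn)=\bigoplus_\chi R_\chi$ according to the characters of $Z$.
Let $0\ne f\in R_\chi$. As $\chi^2=1$ and $S$ is a domain,
multiplication by $f$ identifies $R_\chi$ with an ideal of the
noetherian ring $R(\fn)^Z$. Hence $R(\fn)$ is a finitely generated
$R(\fn)^Z$-module.
\end{proof}

\begin{prop}\label{pcoefficient}
Let $A$ be a vertex algebra on which $H$ acts by automorphisms, such that
$A$ is a sum of finite-dimensional rational representations. Assume that
every even representation of $H$ occurs in $A$. If the vertex algebra
$A^N$ is finitely generated, then $R(\fn)$ is finitely generated.
\end{prop}

\begin{proof}
Let $\C[H]^N$ be the algebra of regular functions on $H$ which are
invariant under right translation by $N$. The group $H$ acts on it by
left translation. For $u\in A^N$, let $c(u)$ be the space of functions
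$g\mapsto\xi(gu)$ with $\xi\in A^*$. It is a finite-dimensional
$H$-stable subspace of $\C[H]^N$.

For $u,v\in A^N$ we can write $gu=\sum_if_i(g)u^i$ and
$gv=\sum_jf'_j(g)v^j$, with $f_i\in c(u)$, $f'_j\in c(v)$ and
$u^i,v^j\in A$. Since $g(u_mv)=(gu)_m(gv)$, we get
\begin{equation}\label{ecoefficient}
c(u_mv)\subset c(u)\,c(v)\qquad\mbox{for }m\in\Z.
\end{equation}
We also have $c(u+v)\subset c(u)+c(v)$ and $c(\one)=\C$.

Let $T$ be the subalgebra of $\C[H]^N$ generated by the spaces $c(u)$,
where $u$ runs through a finite generating set of $A^N$. Then $T$ is
finitely generated and $H$-stable. By (\ref{ecoefficient}), it contains
$c(u)$ for every $u\in A^N$. The algebraic Peter--Weyl theorem gives
$$\C[H/Z]^N=\bigoplus_{m\in\N^n}S_{2m}^*\otimes S_{2m}^N.$$
As every $S_{2m}$ occurs in $A$, it follows that $\C[H/Z]^N\subset T$.
Since $Z$ acts trivially on $S^Z$, we conclude that
$$(T\otimes S^Z)^H=(\C[H]^N\otimes S^Z)^H.$$

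The algebra on the left is finitely generated by Hilbert's theorem, as
$H$ is reductive. The algebra on the right consists of the maps
$g\mapsto gf$ from $H$ to $S^Z$, where $f\in S^Z$ is fixed by $N$.
Evaluation at the identity identifies it with $R(\fn)^Z$. Now apply
Lemma \ref{leven}.
\end{proof}

\section{Commutants which are not finitely generated}

In this section we combine the preceding results to obtain the
counterexamples.

Let $V$ be a simple vertex operator algebra of CFT type, of central
charge $c$, with $L(1)V_1=0$. Assume that the Lie algebra $V_1$ contains
a direct sum $\fs\oplus\fa$ with the following properties:
\begin{enumerate}
\item[(i)] $\fs\cong\fsl_2^{\oplus n}$;
\item[(ii)] $\fa$ is abelian of dimension $r\ge1$, and the form of $V_1$
is nondegenerate on $\fa$;
\item[(iii)] $a(0)$ is semisimple on $V$ for every $a\in\fa$.
\end{enumerate}
Let $\fn$ be an $r$-dimensional subspace of $\C^n\subset\fs$. Choose a
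basis $e^1,\dots,e^r$ of $\fn$ and an orthonormal basis $a^1,\dots,a^r$
of $\fa$. Let $U(\fn)$ be the subalgebra of $V$ generated by the vectors
$J^i=a^i+e^i$, and set
$$C(\fn)=\Com(U(\fn),V).$$
The choice of bases is suppressed in the notation, and the results below
hold for every choice.

\begin{thm}\label{tmain}
With this notation the following hold.

a) $U(\fn)\cong M_r$, and $C(\fn)$ is a vertex operator algebra of CFT
type and of central charge $c-r$. It is also the commutant of a simple
Virasoro subalgebra $L(r,0)$ of $V$.

b) $C(\fn)$ is not simple.

c) If $C(\fn)$ is finitely generated, then $R(\fn)$ is finitely
generated.
\end{thm}

\begin{proof}
The invariance of the form gives $\langle\fs,\fa\rangle=0$, because
$\fs=[\fs,\fs]$. Applying invariance to $H_i$ gives
$\langle E_i,E_j\rangle=0$ for all $i,j$. The weight spaces of $V$ are
finite-dimensional $\fs$-modules. So the zero modes of $\fs$ integrate to
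an action of $H$ by automorphisms, and $e(0)$ is locally nilpotent for
$e\in\fn$. Thus (\ref{enull}) holds. The $J^i$ are orthonormal and span
an abelian Lie algebra, so $U(\fn)\cong M_r$. Part a) now follows from
Remark \ref{rfz}, since the universal Virasoro vertex operator algebra of
central charge $r\ge1$ is simple.

Let $M_{\fa}\cong M_r$ be the subalgebra generated by $\fa$, and set
$A=\Com(M_{\fa},V)$. Then $A$ is a vertex operator algebra of CFT type
which contains $\fs$ and is $H$-stable. By the structure of modules for
Heisenberg algebras (\cite[Section 1.7]{flm}), the joint kernel of the
operators $a^i(0)$ on $V$ is the subalgebra $A\otimes M_{\fa}$. On each
weight space,
$$J^i(0)=a^i(0)+e^i(0)$$
is a Jordan decomposition, so a vector annihilated by $J^i(0)$ is
annihilated by $a^i(0)$. Therefore
\begin{equation}\label{ereduction}
C(\fn)=\Com(U(\fn),A\otimes M_{\fa}),
\end{equation}
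and we are in the situation of Section 2.

To prove b), let $\Sigma$ be the set of indices $i$ such that the $i$-th
coordinate does not vanish identically on $\fn$. There is a vector
$e=\sum_{i\in\Sigma}c_iE_i$ in $\fn$ with all $c_i\ne0$. Set
\begin{equation}\label{et}
t=\frac12\sum_{i\in\Sigma}H_i,\qquad f=\sum_{i\in\Sigma}c_i^{-1}F_i.
\end{equation}
Then $t(0)$ is semisimple with eigenvalues in $\frac12\Z$, and $t$ acts
on $\fn$ as the identity. As $(e,2t,f)$ is an $\fsl_2$-triple, the
eigenvalues of $t(0)$ on the kernel of $e(0)$ are nonnegative. This
kernel contains $A^{\fn}$, so Proposition \ref{pascend} b) applies.

To prove c), we first check that every even representation of $H$ occurs
in $A$. The subalgebra of $A$ generated by $E_1,\dots,E_n$ is annihilated
by all $E_i(0)$. Since $V$ is simple, $Y(E_i,z)v\ne0$ for every nonzero
$v\in V$ (\cite[Proposition 11.9]{dl}). Starting from $\one$ and applying
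suitable modes $E_i(k)$, we obtain for each $m\in\N^n$ a nonzero vector
in this subalgebra on which $H_i(0)$ acts as $2m_i$ for all $i$. Such a
vector generates a copy of $S_{2m}$.

Now if $C(\fn)$ is finitely generated, then so is $A^{\fn}=A^N$, by
(\ref{ereduction}) and Proposition \ref{pdescend}. By Proposition
\ref{pcoefficient}, $R(\fn)$ is finitely generated.
\end{proof}

As $1/3+1/6=1/2$, Theorem \ref{tmukai} yields:

\begin{coro}\label{ccounter}
Let $V$ be as above, with $n=9$ and $r=3$. Then $V$ has a Heisenberg
subalgebra $U$ of rank three such that $\Com(U,V)$ is neither finitely
generated nor simple. The same algebra is the commutant of a subalgebra
isomorphic to $L(3,0)$.
\end{coro}

\begin{example}
Let $L$ be a positive definite even lattice of rank at least $12$ which
contains nine mutually orthogonal roots. These roots give a subalgebra
$\fsl_2^{\oplus9}$ of $(V_L)_1$. For $\fa$ we take the complex span of
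three linearly independent vectors of $L$ orthogonal to them. Then
Corollary \ref{ccounter} applies to the rational, $C_2$-cofinite vertex
operator algebra $V_L$.

This covers $L=A_1^{12}$ and $L=E_8\oplus E_8$. A simply laced root
system of rank $l$ contains at least $l/2$ mutually orthogonal roots, so
it also covers the $23$ Niemeier lattices with roots. For the unimodular
lattices in this list, $V_L$ is holomorphic.
\end{example}

\begin{example}
The long roots of $\mathfrak{sp}_{24}$ give a subalgebra
$\fsl_2^{\oplus12}$. Take nine of its summands for $\fs$, and the Cartan
subalgebra of the other three for $\fa$. Then Corollary \ref{ccounter}
applies to the simple affine vertex operator algebra of
$\mathfrak{sp}_{24}$ at every nonzero noncritical level. In particular it
applies at all positive integral levels, where the commutant of the
standard Heisenberg subalgebra is finitely generated by \cite{dw}.
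\end{example}

\begin{rem}
Replace $e^i$ by $\epsilon e^i$. For $\epsilon\ne0$ the resulting
Heisenberg subalgebras are conjugate to one another under the
automorphisms $\exp(s\,t(0))$, with $t$ as in (\ref{et}). For
$\epsilon=0$ we get $M_{\fa}$. In $V_{A_1^{12}}$, with $\fa$ the Cartan
subalgebra of the last three factors, the commutant of $M_{\fa}$ is
$V_{A_1^9}$. So an arbitrarily small perturbation of a Heisenberg
subalgebra can turn a rational, $C_2$-cofinite commutant into one which
is not finitely generated.
\end{rem}

\section{A criterion for finite generation in $V_{A_1^{n+r}}$}

In this section we prove the converse of Theorem \ref{tmain} c) for the
lattice $A_1^{n+r}$.

Let $V=V_{A_1}^{\otimes(n+r)}$. Let $\fs$ be the weight one Lie algebra
of the first $n$ factors, and $\fa$ the Cartan subalgebra of the last $r$
factors. The algebra $A$ of Section 4 is then $V_{A_1}^{\otimes n}$. Let
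$\alpha_i$ be the positive root of its $i$-th factor. Let $\omega^{(i)}$
be the conformal vector of that factor, with Virasoro operators
$L^{(i)}(k)$. For $m,m'\in\N^n$ we write
$$|m|=\sum_im_i,\qquad m\cdot m'=\sum_im_im'_i,\qquad
m\cdot\alpha=\sum_im_i\alpha_i.$$

\begin{rem}\label{rdecomposition}
As a module for $SL_2(\C)$ and the Virasoro algebra, $V_{A_1}$ is the
direct sum over $k\in\N$ of the tensor products of the irreducible
representation of dimension $2k+1$ with $L(1,k^2)$. The $k$-th summand is
generated by $e^{k\alpha}$ (see \cite{dg}). Consequently
\begin{equation}\label{edecomposition}
A=\bigoplus_{m\in\N^n}A(m),\qquad
A(m)\cong S_{2m}\otimes L(1,m_1^2)\otimes\cdots\otimes L(1,m_n^2).
\end{equation}
The lowest weight of $A(m)$ is $m\cdot m$. We denote by $v$ the
$H$-isomorphism from $S_{2m}$ onto this lowest weight space such that
$v(x_1^{2m_1}\cdots x_n^{2m_n})=e^{m\cdot\alpha}$.

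The module $L(1,k^2)$ is the quotient of a Verma module by the submodule
generated by a singular vector of level $2k+1$. In this singular vector
the coefficient of $L(-1)^{2k+1}$ is nonzero (see \cite{bs}, \cite{ik}).
\end{rem}

The multiplication of $S$ appears as a leading term of the vertex
operations:

\begin{lem}\label{lcartan}
For $f\in S_{2m}$ and $g\in S_{2m'}$ we have
$$v(f)_{-1-2m\cdot m'}\,v(g)\in\pm v(fg)+\bigoplus_{|l|<|m|+|m'|}A(l).$$
\end{lem}

\begin{proof}
The left-hand side defines an $H$-homomorphism from
$S_{2m}\otimes S_{2m'}$ to the subspace of $A$ of weight
$(m+m')\cdot(m+m')$. The representation $S_{2(m+m')}$ occurs once in this
tensor product, and every other constituent is of the form $S_{2l}$ with
$|l|<|m|+|m'|$. The component of our homomorphism in $A(m+m')$ takes
values in the lowest weight space. It is therefore a scalar multiple of
$f\otimes g\mapsto v(fg)$. The scalar is $\pm1$, because
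$$(e^{m\cdot\alpha})_{-1-2m\cdot m'}\,e^{m'\cdot\alpha}
=\pm e^{(m+m')\cdot\alpha}.\qedhere$$
\end{proof}

For a vertex operator algebra $B$ of CFT type, let $B_+$ be the sum of
its subspaces of positive weight. Let $C_1(B)$ be the span of the vectors
$\D u$ and $u_{-1}w$ with $u,w\in B_+$. It contains $u_{-k}w$ for all
$u,w\in B_+$ and $k\ge1$. We recall that $B$ is strongly finitely
generated if $C_1(B)$ has finite codimension in $B$ (see
\cite{li-finite}).

\begin{prop}\label{pstrong}
If $R(\fn)$ is finitely generated, then $A^{\fn}$ is strongly finitely
generated.
\end{prop}

\begin{proof}
Set $B=A^{\fn}$ and $B(m)=B\cap A(m)$. By (\ref{edecomposition}),
$B=\bigoplus_mB(m)$, and $B(m)$ is generated from the finite-dimensional
space $v(R(\fn)_{2m})$ by the operators $L^{(i)}(-k)$ with $k\ge1$. Each
$\omega^{(i)}$ lies in $B$, so
\begin{equation}\label{ecreation}
L^{(i)}(-k)B_+\subset C_1(B)\qquad\mbox{for }k\ge2.
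\end{equation}
The operator $L^{(i)}(-1)$ is a derivation of $B$ which commutes with
$\D$ and preserves $B_+$. Hence it preserves $C_1(B)$. Thus $C_1(B)$ is
stable under all $L^{(i)}(-k)$ with $k\ge1$.

We first show that each $B(m)$ has finite-dimensional image in
$B/C_1(B)$. The image of $B(0)$ is spanned by $\one$ and the vectors
$\omega^{(i)}$. Let $m\ne0$. By the Poincar\'e--Birkhoff--Witt theorem
and (\ref{ecreation}), the image of $B(m)$ is spanned by the vectors
\begin{equation}\label{emonomial}
L^{(1)}(-1)^{k_1}\cdots L^{(n)}(-1)^{k_n}v(f),\qquad f\in R(\fn)_{2m}.
\end{equation}
The singular vector of Remark \ref{rdecomposition}, together with
(\ref{ecreation}), gives
$$L^{(i)}(-1)^{2m_i+1}v(f)\in C_1(B).$$
So the vector (\ref{emonomial}) lies in $C_1(B)$ unless $k_i\le2m_i$ for
all $i$. This proves the claim.

By Lemma \ref{leven}, there is $d\ge1$ such that $R(\fn)^Z$ is generated
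by the spaces $R(\fn)_{2m}$ with $|m|\le d$. Set
$$F=C_1(B)+\sum_{|m|\le d}B(m).$$
Then $F/C_1(B)$ is finite-dimensional, and $F$ is stable under all
$L^{(i)}(-k)$ with $k\ge1$. We prove that $B(l)\subset F$ by induction on
$|l|$.

We may assume that $|l|>d$. Then $R(\fn)_{2l}$ is spanned by products
$fg$ with $f\in R(\fn)_{2m}$ and $g\in R(\fn)_{2m'}$, where $m+m'=l$ and
$m,m'\ne0$. The vectors $v(f)$ and $v(g)$ lie in $B_+$, so
$$v(f)_{-1-2m\cdot m'}\,v(g)\in C_1(B).$$
By Lemma \ref{lcartan}, this vector differs from $\pm v(fg)$ by an
element of $\bigoplus_{|l'|<|l|}B(l')$, which lies in $F$ by induction.
Hence $v(R(\fn)_{2l})\subset F$, and the stability of $F$ gives
$B(l)\subset F$. Therefore $F=B$, and $C_1(B)$ has finite codimension.
\end{proof}

We can now give the criterion.

\begin{thm}\label{tcriterion}
Let $\fn$ be any subspace of $\C^n$ of dimension $r\ge1$, and let
$C(\fn)$ be the associated Heisenberg commutant in $V_{A_1^{n+r}}$. The
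following conditions are equivalent:
\begin{enumerate}
\item[(1)] $C(\fn)$ is strongly finitely generated;
\item[(2)] $C(\fn)$ is finitely generated;
\item[(3)] $R(\fn)$ is finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{tmain}.
Assume (3). By Proposition \ref{pstrong}, $A^{\fn}$ is strongly finitely
generated. Then (1) follows from (\ref{ereduction}) and Proposition
\ref{pascend} a), with $t$ as in (\ref{et}).
\end{proof}

Combining this with Theorem \ref{tmukai}, we obtain:

\begin{coro}
Let $1\le r\le n-3$ and let $\fn$ be very general. If
$1/r+1/(n-r)>1/2$, then $C(\fn)$ is strongly finitely generated.
Otherwise $C(\fn)$ is not finitely generated.
\end{coro}

\begin{rem}
By Propositions \ref{pcoefficient} and \ref{pstrong}, the conditions of
Theorem \ref{tcriterion} are also equivalent to finite generation, and to
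strong finite generation, of $A^{\fn}$. This is a subalgebra of
$V_{A_1^n}$ which contains the conformal vector. In particular, the
ascending chain condition fails for the subalgebras of $V_{A_1^9}$ which
contain the conformal vector. By Proposition \ref{pdouble}, each
$A^{\fn}$ is itself a Heisenberg commutant, and
(\ref{edecomposition}) gives its decomposition
$$A^{\fn}\cong\bigoplus_{m\in\N^n}R(\fn)_{2m}\otimes
L(1,m_1^2)\otimes\cdots\otimes L(1,m_n^2).$$
By Lemma \ref{lvacuum}, $C(\fn)$ has the same graded dimension as
$A^{\fn}$. Hence
$$\sum_{k\ge0}(\dim C(\fn)_k)\,q^k
=\prod_{j\ge1}(1-q^j)^{-n}\sum_{m\in\N^n}\dim R(\fn)_{2m}
\prod_{i=1}^n\bigl(q^{m_i^2}-q^{(m_i+1)^2}\bigr).$$
\end{rem}

\end{document}
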